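\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newcommand{\Ot}{\widetilde O}
\newcommand{\Advance}{\mathsf{Advance}}
\newcommand{\Add}{\mathsf{Add}}

\title{Range Queries and Updates for Unions of\\ Increasing Subsequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The largest unions of $1,\dots,k$ increasing subsequences determine the first
$k$ rows of the Robinson--Schensted shape.
After $O(k^6n\log^4 n)$ preprocessing of a sequence of length $n$, we return
their sizes for any index interval in $O(k\log n)$ time.
We also maintain them under insertions and deletions in
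$O(k^9\sqrt n\log^{O(1)}n)$ amortized time.
Both algorithms are exact and deterministic.
To our knowledge, near-linear preprocessing and sublinear updates were known
only for $k=1$.
The main tool is a tableau of $O(k^2)$ integers that summarizes an interval and
has monotone differences in the two query boundaries.
\end{abstract}

\section{Introduction}

For a sequence $a=(a_0,\dots,a_{n-1})$, let $G_j(a)$ be the largest size of a
union of $j$ increasing subsequences.
Thus $G_1$ is the length of a longest increasing subsequence (LIS).
Greene~\cite{Greene74} proved that $G_j-G_{j-1}$ is the length of row $j$ of the
Robinson--Schensted shape~\cite{Schensted61}.
For a permutation, $G_j$ is also the size of a largest $j$-colorable induced
subgraph of its inversion graph.
A \emph{range query} asks for $G_1,\dots,G_k$ of the elements with indices in
$[l,r)$.
An \emph{update} inserts or deletes one element at any index.

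Both operations have been studied for $k=1$.
Tiskin's unit-Monge multiplication~\cite{Tiskin15} answers range LIS queries in
$O(\log n)$ time after $O(n\log^2n)$ preprocessing.
Later work adds reporting~\cite{GGK25}, weights~\cite{Korogi26}, and colors and
value ranges~\cite{KR24,DD26}, always for a single subsequence.
Kociumaka and Seddighin~\cite{KS21} maintain the exact LIS length in
$O(n^{2/3}\log^4n)$ time per update, using randomization.

We know of no extension of these results to any $k\geq2$.
One subsequence passes from small values to large values at one index, so
partial solutions combine by a product of matrices indexed by positions.
A union of $k$ subsequences passes at a $k$-tuple of indices, and there are
$\Theta(n^k)$ such tuples for fixed $k$.
One can instead move the left boundary by jeu de taquin.
However, entries then rise into the first $k$ rows from all lower rows, and the
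fastest published construction of the whole tableau that we know takes
$O(n^{3/2}\log n)$ time~\cite{Tiskin22}.
Do near-linear preprocessing and sublinear updates remain possible beyond the
first row?

\subsection{Our results}

Both remain possible, with polynomial dependence on $k$.

\begin{theorem}
\label{thm:range}
Given a sequence of length $n$ and $k\in[1,n]$, one can deterministically build,
in $O(k^6n\log^4n)$ time, a structure of $O(kn)$ words that returns
$G_1,\dots,G_k$ for any index interval in $O(k\log n)$ time.
\end{theorem}

\begin{theorem}
\label{thm:dynamic}
The numbers $G_1,\dots,G_k$ of an initially empty sequence of length at most $n$
can be maintained deterministically under insertions and deletions in
$O(k^9\sqrt n\log^{O(1)}n)$ amortized time per update.
\end{theorem}

We work on a word RAM with $\Theta(\log n)$-bit words and constant-time
comparisons of input values.
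The theorems concern unweighted sizes and do not report the subsequences.
They are intended for small $k$, and we do not claim that the exponents are
optimal.

\begin{table}[t]
\centering
\small
\caption{Bounds for the first $k$ rows. The elementary bounds run Schensted
insertion on $k$ rows, from every left boundary or after every update.}
\label{tab:comparison}
\vspace{3mm}
\begin{tabular}{@{}llccc@{}}
\toprule
Result & Rows & Preprocessing & Range query & Update\\
\midrule
\cite{Tiskin15} & $1$ & $O(n\log^2n)$ & $O(\log n)$ & ---\\
Elementary & $k$ & $O(kn^2\log n)$ & $O(k)$ & ---\\
Theorem~\ref{thm:range} & $k$ & $O(k^6n\log^4n)$ & $O(k\log n)$ & ---\\
\midrule
\cite{KS21}, randomized & $1$ & --- & --- & $O(n^{2/3}\log^4n)$\\
Elementary & $k$ & --- & --- & $O(kn\log n)$\\
Theorem~\ref{thm:dynamic}, amortized & $k$ & --- & --- &
$O(k^9\sqrt n\log^{O(1)}n)$\\
\bottomrule
\end{tabular}
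\end{table}

\paragraph{Columns and cyclic shifts.}
Negating the values of a permutation transposes its shape, so both theorems also
apply to the first $k$ columns.
Applied to two consecutive copies of a permutation, Theorem~\ref{thm:range}
gives the first $k$ rows for all of its cyclic shifts.

\subsection{Overview}

Split the elements by value into a lower half $A$ and an upper half $B$.
For a query $[l,r)$, we relabel each element of $A$ by its row in a tableau that
depends only on $l$.
We relabel $B$ symmetrically, using only $r$, and discard rows beyond $k$.
The resulting word has $2k$ letters and the same $G_1,\dots,G_k$ as the query
interval.
This step is a form of the RSK isometry~\cite{NY04,BBO05,DNV22}.

A word on $2k$ letters is summarized by $O(k^2)$ integers, and summaries can be
concatenated.
We therefore place a segment tree over the positions.
The difficulty is that the summary at a node $I$ depends on the pair $(l,r)$.

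We show that every coordinate of this summary has increasing differences in $l$
and $r$.
The labels in $I$ change at most $k|I|$ times as $l$ moves.
Each change therefore adds to the summary a monotone function of $r$ with few
steps.
Binary search finds the steps, using the children of $I$ as an oracle.
A persistent tree records the result for every $l$.

For updates, we divide the values into $O(\sqrt n)$ strips.
An update changes only $O(k^3)$ labels between any two consecutive strips.
Each label change is a combination of at most four monotone changes, so the same
binary search passes it through a strip in $(k\log n)^{O(1)}$ time.

\section{Row words}
\label{sec:words}

A \emph{word} is a finite set of \emph{elements} $(p,b)$, each with an integer
\emph{position} $p$ and a \emph{letter} $b$.
It is \emph{simple} if its positions are distinct.
Words that are not simple are needed only for updates.
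We read a word by increasing position, and by decreasing letter within a
position.
A \emph{chain} is a weakly increasing subsequence of this reading, and $G_j(w)$
is the largest size of a union of $j$ chains of $w$.
We write $w[s,t)$, $w_{<t}$ and $w_{\geq s}$ for restrictions of the positions,
and $w|_{\leq b}$ for a restriction of the letters.

The input becomes a simple word when position $i$ receives the rank of
$(a_i,-i)$, in $[1,n]$.
Its chains are the strictly increasing subsequences of $a$.
Using $(a_i,i)$ treats weakly increasing subsequences instead.

All tuples below are nondecreasing tuples of integers.
For $j$-tuples $S\leq T$, define
\[
G(w;S,T)=\max\bigl\{\,|C_1\cup\dots\cup C_j| \;:\;
C_i\text{ is a chain of }w[s_i,t_i)\,\bigr\}.
\]
A scalar in place of $S$ or $T$ denotes a constant tuple, and $-\infty$ denotes
a sufficiently small integer.
Suppose that $A$ and $B$ have disjoint positions and that all letters of $A$ are
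smaller than those of $B$.
Every chain of $A\cup B$ is a chain of $A$ followed by a chain of $B$.
Sorting the $j$ boundaries between these parts gives
\begin{equation}
\label{eq:split}
G_j\bigl((A\cup B)[s,t)\bigr)
=\max_{Y\in[s,t]^j}\bigl(G(A;s,Y)+G(B;Y,t)\bigr).
\end{equation}

Row insertion of $b$ into a tableau replaces the leftmost entry larger than $b$
in the first row and inserts that entry into the next row in the same way.
If there is no larger entry, it appends $b$ and stops.
Let $P(z)$ be the tableau obtained by inserting the entries of a sequence $z$
from left to right.
We use the following classical facts~\cite{Greene74,Knuth70}; see
also~\cite[Chapters~1--3]{Fulton97}.

\begin{fact}
\label{fact:rsk}
\begin{enumerate}
\item[(a)] The first $j$ rows of $P(z)$ contain $G_j(z)$ entries.
\item[(b)] The entries of $P(z)$ that are at most $b$ form $P(z|_{\leq b})$.
\item[(c)] The \emph{reading} of a tableau lists its rows from bottom to top.
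Inserting it into the empty tableau reproduces the tableau.
Inserting the reading of $P(z')$ into $P(z)$ gives $P(zz')$.
\item[(d)] When a weakly increasing sequence is inserted into a row, the
replaced entries leave in weakly increasing order.
\end{enumerate}
\end{fact}

For a simple word $w$, let $\pi(w)$ list its positions by increasing letter,
with ties broken by position.
Chains of $w$ correspond to increasing subsequences of $\pi(w)$.
The \emph{depth} of a position is the row of $P(\pi(w))$ that contains it.
By Fact~\ref{fact:rsk}(a,b),
\begin{equation}
\label{eq:depth}
G_j(w_{<t})=\#\{p<t : p\text{ has depth at most }j\text{ in }w\}.
\end{equation}
The \emph{row word} $\rho_c(w)$ gives each position of depth $d\leq c$ the letter
$-d$ and omits the other positions.
The next lemma is the form of the RSK isometry that we need.

\begin{lemma}
\label{lem:replace}
For a simple word $w$ and a $j$-tuple $T$ with $j\leq c$,
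\[
G(w;-\infty,T)=G(\rho_c(w);-\infty,T).
\]
\end{lemma}
\begin{proof}
Take $N>|w|$.
Choose increasing blocks $\beta_1<\dots<\beta_j$ of $N$ real numbers each, with
$\beta_i\subset(t_i-1,t_i)$, and let $\beta=\beta_j\cdots\beta_1$.
We claim that
\begin{equation}
\label{eq:padding}
G_j(\pi(w)\beta)=jN+G(w;-\infty,T).
\end{equation}
Appending $\beta_i$ to a chain of $w_{<t_i}$ proves the lower bound.
An optimal union thus has more than $(j-1)N+|w|$ entries and meets every block.
An increasing subsequence meets at most one block, so each of the $j$
subsequences meets its own block.
The one that meets $\beta_i$ has all entries below $t_i$.
This proves~\eqref{eq:padding}, which holds equally for $\rho_c(w)$.

The sequence $\pi(\rho_c(w))$ is the reading of the first $c$ rows of
$P(\pi(w))$.
By Fact~\ref{fact:rsk}(c), the tableaux of $\pi(w)$ and $\pi(\rho_c(w))$ agree on
these rows.
They still agree after $\beta$ is inserted, since insertion only passes entries
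downward.
Fact~\ref{fact:rsk}(a) and~\eqref{eq:padding} finish the proof.
\end{proof}

The reflection $(p,b)\mapsto(-1-p,-b)$ preserves chains of simple words.
Define $\rho_c^*(w)$ by reflecting $w$, applying $\rho_c$, and reflecting back.
Its letters lie in $[1,c]$, and every statement about $\rho_c$ has a reflected
version for $\rho_c^*$.

For simple words $A$ and $B$ as in~\eqref{eq:split}, put
\[
u_l=\rho_k(A_{\geq l}),\qquad v_r=\rho_k^*(B_{<r}).
\]
Applying Lemma~\ref{lem:replace} and its reflection to the two terms
of~\eqref{eq:split} gives
\begin{equation}
\label{eq:compress}
G_j\bigl((A\cup B)[l,r)\bigr)=G_j\bigl((u_l\cup v_r)[l,r)\bigr)
\qquad(j\leq k).
\end{equation}
For example, split $(2,7,4,5,1,8,3,6)$ between the values $4$ and $5$, and take
$k=2$.
The word $u_0\cup v_8$ reads $(-1,2,-1,1,-2,2,-2,1)$.
Both sequences have $G_1=4$ and $G_2=7$.

We also need chains that start in the middle of a row word.
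Their number $j$ may exceed $c$.

\begin{lemma}
\label{lem:restart}
Let $w$ be simple, let $l\leq x$, and let $Y$ be a $j$-tuple with entries at
least $x$.
Let $\widehat Y$ consist of the last $c$ entries of $(x,\dots,x,Y)$, where $x$ is
repeated $c$ times.
Then
\begin{equation}
\label{eq:restart}
G\bigl(\rho_c(w_{\geq l});x,Y\bigr)=G(w;l,\widehat Y)-G_c(w[l,x)).
\end{equation}
\end{lemma}
\begin{proof}
Put $u=\rho_c(w_{\geq l})$.
Call $X\subseteq u$ \emph{feasible} for an $h$-tuple $T$ if it is a union of
chains $C_i\subseteq u_{<t_i}$.
We first show that $X$ is feasible if and only if, for every $p$, each strictly
decreasing subsequence of $X_{\geq p}$ has at most $\#\{i:t_i>p\}$ elements.
The condition is necessary because such a subsequence meets each chain at most
once.
For the converse, let $d(e)$ be the largest length of a strictly decreasing
subsequence of $X$ starting at $e$.
Elements with equal $d(e)$ form a chain.
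The condition places $e$ before $t_{h+1-d(e)}$, so we can put it in
$C_{h+1-d(e)}$.

Since $u$ has at most $c$ distinct letters, no strictly decreasing subsequence
has more than $c$ elements.
For $T=\widehat Y$, the conditions with $p<x$ therefore always hold.
For $p\geq x$, we have $\#\{i:\widehat y_i>p\}=\min(c,\#\{i:y_i>p\})$.
Hence $X$ is feasible for $\widehat Y$ exactly when $X_{\geq x}$ is feasible for
$Y$.
It follows that
\[
G(u;-\infty,\widehat Y)=|u_{<x}|+G(u;x,Y).
\]
The left side is $G(w;l,\widehat Y)$ by Lemma~\ref{lem:replace}, and
$|u_{<x}|=G_c(w[l,x))$ by~\eqref{eq:depth}.
\end{proof}

In the reflected version, $y\leq r$, the entries of $Y$ are at most $y$, and
$\check Y$ consists of the first $c$ entries of $(Y,y,\dots,y)$.
It reads
\begin{equation}
\label{eq:restart-reflected}
G\bigl(\rho_c^*(w_{<r});Y,y\bigr)=G(w;\check Y,r)-G_c(w[y,r)).
\end{equation}

\section{Monotone differences}
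\label{sec:monotone}

We show that moving the left boundary changes the relabeled word in a way that
is monotone in the right boundary.
The starting point is the quadrangle inequality for several paths,
as in~\cite[Section~2.3]{DNV22}.
We prove it in a form that is reused in Section~\ref{sec:updates}.
The symbols $\wedge$ and $\vee$ denote coordinatewise minimum and maximum.

\begin{lemma}
\label{lem:exchange}
For every word $w$ and all $j$-tuples $S\leq T$ and $S'\leq T'$,
\[
G(w;S,T)+G(w;S',T')\leq
G(w;S\wedge S',T\wedge T')+G(w;S\vee S',T\vee T').
\]
\end{lemma}
\begin{proof}
Number the letters $1,\dots,N$, where $N\geq1$.
A \emph{path} from $s$ to $t$ is an integer sequence
$s=\gamma_0\leq\dots\leq\gamma_N=t$.
It \emph{covers} a pair $(p,b)$ if $\gamma_{b-1}\leq p<\gamma_b$.
The elements covered by a path form a chain of $w[s,t)$.
Conversely, every such chain is covered by a path: for $0<b<N$, let $\gamma_b$
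be one more than its last position with letter at most $b$, or $s$ if there is
none.

For a family $\Gamma$ of $j$ paths, let $h_b(p)$ count those with
$\gamma_b\leq p$.
The family covers $(p,b)$ exactly when $h_{b-1}(p)>h_b(p)$.
Sorting the $j$ numbers $\gamma_b$ separately for each $b$ gives a family of
paths with the same counts.
We may therefore take sorted optimal families $\Gamma$ and $\Gamma'$ for the two
terms on the left, with counts $h$ and $h'$.

The families $\Gamma\wedge\Gamma'$ and $\Gamma\vee\Gamma'$ have the endpoints
required on the right.
Their counts are $\max(h,h')$ and $\min(h,h')$.
If both $h$ and $h'$ decrease strictly from $b-1$ to $b$ at $p$, then so do their
maximum and minimum.
If only one does, then at least one of the maximum and minimum does, because
their sum is $h+h'$.
Thus each pair is covered by at least as many of
$\Gamma\wedge\Gamma',\Gamma\vee\Gamma'$ as of $\Gamma,\Gamma'$.
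Summing over the elements of $w$ proves the inequality.
\end{proof}

For constant tuples, the lemma shows that $G_j(w[l,p+1))-G_j(w[l,p))$ is
nondecreasing in $l\leq p$.
By~\eqref{eq:depth}, the depth of $p$ in $w_{\geq l}$ is nonincreasing in $l$.
Hence the letter of $u_l$ at $p$, including its absence, changes at most $k$
times as $l$ increases to $p$.
The same holds for $v_r$ as $r$ increases from $p+1$.

Let $\Sigma=\{-k,\dots,-1,1,\dots,k\}$.
A \emph{low word} is a word with letters in $[-k,-1]$.
The \emph{summary} of a word $z$ over $\Sigma$ is the vector
\[
\sigma(z)=\bigl(G_j(z|_{\leq b})\bigr)_{1\leq j\leq2k,\ b\in\Sigma}.
\]
For low words $u$ and $u'$, write $u\preceq_x u'$ if
\begin{equation}
\label{eq:order}
G(u';x,Y)+G(u;x,Y')\leq G(u;x,Y\wedge Y')+G(u';x,Y\vee Y')
\end{equation}
for all tuples $Y,Y'$ of equal length with entries at least $x$.

\begin{lemma}
\label{lem:slide}
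If $l\leq l'\leq x$, then $u_l\preceq_x u_{l'}$.
\end{lemma}
\begin{proof}
Substitute~\eqref{eq:restart}, with $w=A$ and $c=k$, into~\eqref{eq:order}.
The subtracted terms cancel.
The map $Y\mapsto\widehat Y$ commutes with $\wedge$ and $\vee$, so what remains is
Lemma~\ref{lem:exchange} for the endpoints $(l',\widehat Y)$ and
$(l,\widehat{Y'})$.
\end{proof}

The next lemma transfers this relation to all coordinates of the summary.
Its last step is the usual argument that maximization preserves
supermodularity~\cite{Topkis78}.

\begin{lemma}
\label{lem:summary}
Let $B$ be simple and $v_r=\rho_k^*(B_{<r})$.
Let $u\preceq_x u'$ be low words whose positions avoid those of $B$, and let
$y\geq x$.
Then every coordinate of
\[
\sigma\bigl((u'\cup v_r)[x,y)\bigr)-\sigma\bigl((u\cup v_r)[x,y)\bigr)
\]
is a nondecreasing function of $r\geq y$.
\end{lemma}
\begin{proof}
Fix a coordinate $(j,b)$, and denote its two values by $g'(r)$ and $g(r)$.
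If $b<0$, neither depends on $r$.
If $b>0$, then $v_r|_{\leq b}=\rho_b^*(B_{<r})$.
Put $\beta_r(Y)=G(\rho_b^*(B_{<r});Y,y)$.
By~\eqref{eq:split},
\[
g(r)=\max_{Y\in[x,y]^j}\bigl(G(u;x,Y)+\beta_r(Y)\bigr),
\]
and likewise for $g'$ with $u'$.

Let $y\leq r\leq r'$.
Choose $Y$ attaining $g'(r)$ and $Y'$ attaining $g(r')$.
Equation~\eqref{eq:restart-reflected} with $c=b$, together with
Lemma~\ref{lem:exchange} for $B$, gives
\[
\beta_r(Y)+\beta_{r'}(Y')\leq\beta_r(Y\wedge Y')+\beta_{r'}(Y\vee Y').
\]
Add this to~\eqref{eq:order}.
The tuple $Y\wedge Y'$ is a candidate for $g(r)$, and $Y\vee Y'$ is a candidate
for $g'(r')$.
Therefore $g'(r)+g(r')\leq g(r)+g'(r')$.
\end{proof}

\section{Persistent summary tables}
\label{sec:tables}

\subsection{Concatenating summaries}

\begin{lemma}
\label{lem:concat}
If all positions of $z$ precede those of $z'$, then $\sigma(z\cup z')$ can be
computed from $\sigma(z)$ and $\sigma(z')$ in $O(k^3)$ time.
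\end{lemma}
\begin{proof}
The tableau $P(z)$ has at most $2k$ rows.
By Fact~\ref{fact:rsk}(a,b), row $j$ has
$G_j(z|_{\leq b})-G_{j-1}(z|_{\leq b})$ entries at most $b$.
Thus a summary is equivalent to the multiplicities of the letters in each row.
By Fact~\ref{fact:rsk}(c,d), it suffices to perform $O(k^2)$ insertions of a
weakly increasing sequence into a single row.

Number the letters consecutively.
Suppose that the row has $R_b$ entries at most $b$ and that the sequence has
$x_b$ copies of $b$.
Let $R'_b$ count the entries at most $b$ in the new row.
This is the length of a longest chain, with letters at most $b$, in the old row
followed by the sequence.
Hence
\[
R'_0=0,\qquad R'_b=\max(R'_{b-1},R_b)+x_b.
\]
The multiplicities of the replaced letters follow by subtraction.
Each of the insertions takes $O(k)$ time.
\end{proof}

\subsection{Monotone corrections}

We represent a function from an interval of $O(n)$ integers to
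$\mathbb Z^{4k^2}$ by a segment tree with additive vector tags.
Its value at $r$ is the sum of the tags on the path to $r$, and missing subtrees
count as zero.
The operation $\Add(T,r,\delta)$ returns a tree in which $\delta$ is added at all
arguments from $r$ on.
It copies the nodes that it modifies~\cite{DSST89}, so $T$ remains available.
Evaluation and $\Add$ take $O(k^2\log n)$ time.
Korogi~\cite{Korogi26} combines such boundary-indexed persistent trees with a
single-crossing property to treat one weighted subsequence.

\begin{lemma}
\label{lem:advance}
Let $T$ represent a function on $[r_0,r_1]$, and let $f$ be given by an oracle.
Suppose that the coordinates of $\Delta=f-T$ are all nondecreasing or all
nonincreasing, and that $\Delta(r)\neq\Delta(r-1)$ for $q$ values of $r$.
Then these values and a tree for $f$ can be found with $O((q+1)\log n)$
evaluations of $f$ and $T$ and $q+1$ calls to $\Add$.
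\end{lemma}
\begin{proof}
Use Algorithm~\ref{alg:advance}.
By monotonicity, $\Delta$ is constant on an interval whenever it agrees at the
two ends.
The recursion therefore divides only intervals that contain a step.
There are at most $q$ of them at each of the $O(\log n)$ levels.
\end{proof}

\begin{algorithm}[t]
\caption{$\Advance(T,f)$ on $[r_0,r_1]$, where $\Delta(r)=f(r)-T(r)$.}
\label{alg:advance}
\begin{algorithmic}[1]
\Procedure{Steps}{$s,t$}
  \State \textbf{if} $\Delta(s)=\Delta(t)$ \textbf{then} \Return
  \If{$t=s+1$}
    \State $T'\gets\Add(T',t,\Delta(t)-\Delta(s))$
  \Else
    \State \Call{Steps}{$s,\lfloor(s+t)/2\rfloor$};
           \Call{Steps}{$\lfloor(s+t)/2\rfloor,t$}
  \EndIf
\EndProcedure
\State $T'\gets\Add(T,r_0,\Delta(r_0))$
\State \Call{Steps}{$r_0,r_1$}
\State \Return $T'$
\end{algorithmic}
\end{algorithm}

\subsection{Merging value-separated words}

\begin{lemma}
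\label{lem:merge}
Let simple words $A$ and $B$ partition the positions $[0,m)$, where $m\leq n$,
with all letters of $A$ smaller than those of $B$.
Suppose that any $G_j(A[l,r))$ or $G_j(B[l,r))$ with $j\leq k$ is available in
$O(\log n)$ time.
After $O(k^6m\log^3n)$ preprocessing, $G_1,\dots,G_k$ of any $(A\cup B)[l,r)$ are
available in $O(k^3\log^2n)$ time.
\end{lemma}
\begin{proof}
For each position, find the at most $k$ values of $l$ or $r$ at which its letter
in $u_l$ or $v_r$ changes.
By~\eqref{eq:depth} and monotonicity, $k$ binary searches suffice.
This takes $O(km\log^2n)$ time in total.

Take a balanced segment tree on $[0,m)$.
For each node $I=[x,y)$, we build a table for
\[
\sigma_I(l,r)=\sigma\bigl((u_l\cup v_r)[x,y)\bigr)
\qquad(0\leq l\leq x,\quad y\leq r\leq m).
\]
It holds a persistent tree over $r$ for $l=0$ and for each $l$ at which
$u_l[x,y)$ changes.
A lookup selects a tree by binary search and evaluates it, in $O(k^2\log n)$
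time.

Process the nodes from the leaves upward.
At a leaf, $\sigma_I(l,r)$ is the summary of at most one known letter.
At an internal node, the domain of $\sigma_I$ lies in the domains of both
children.
Two lookups and Lemma~\ref{lem:concat} then evaluate $\sigma_I(l,r)$ in
$O(k^3\log n)$ time.

The function $\sigma_I(0,\cdot)$ can change only where $v_r[x,y)$ changes.
There are at most $k|I|$ such values of $r$, and we build the first tree by
evaluating at $y$ and at each of them.
Now suppose that $u_{l-1}$ and $u_l$ differ at $c_l\geq1$ positions of $I$, where
$l\leq x$.
By Lemmas~\ref{lem:slide} and~\ref{lem:summary}, all coordinates of
$\sigma_I(l,\cdot)-\sigma_I(l-1,\cdot)$ are nondecreasing.
Changing one position changes each coordinate of a summary by at most one, so
these coordinates are integers in $[-c_l,c_l]$.
The difference thus has at most $8k^2c_l$ steps, and $\Advance$ builds the next
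tree.

Since $\sum_lc_l\leq k|I|$, the node needs $O(k^3|I|\log n)$ evaluations and
$O(k^6|I|\log^2n)$ time.
Summing over the nodes gives the preprocessing bound.

For a query, partition $[l,r)$ into $O(\log n)$ nodes.
The pair $(l,r)$ lies in the domain of each of their tables.
Concatenating the summaries gives $\sigma((u_l\cup v_r)[l,r))$.
By~\eqref{eq:compress}, its coordinates $(j,k)$ with $j\leq k$ are the answers.
\end{proof}

\section{Preprocessing and queries}
\label{sec:construction}

We now assemble the structure of Theorem~\ref{thm:range}.
Let $w$ be a simple word on the positions $[0,m)$.
Define $\tau_j(p)$ as the least $l\in[0,p]$ for which $p$ has depth at most $j$
in $w_{\geq l}$.
It exists because $p$ has depth one in $w_{\geq p}$.
Depth is nonincreasing in $l$, so~\eqref{eq:depth} becomes
\begin{equation}
\label{eq:count}
G_j(w[l,r))=\#\{p\in[l,r):\tau_j(p)\leq l\}.
\end{equation}
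For $j=1$, this is the dominance representation of
Tiskin~\cite{Tiskin15}.
For general $j$, the thresholds record the row changes under jeu de taquin, as
do the promotion matrices of Gaetz et al.~\cite{GPPSS23}.

The right side of~\eqref{eq:count} counts the points $(p,\tau_j(p))$ in a
rectangle.
Chazelle's structure~\cite{Chazelle88} answers such queries in $O(\log n)$ time,
using $O(m)$ words and $O(m\log n)$ construction time.

\begin{algorithm}[t]
\caption{$\mathsf{Build}(w)$ for a word with distinct letters on $[0,m)$.}
\label{alg:build}
\begin{algorithmic}[1]
\If{$m=1$}
  \State Set $\tau_j(0)=0$ for all $j\leq k$
\Else
  \State Split $w$ at its median letter into $A$ and $B$
  \State Run $\mathsf{Build}$ on $A$ and on $B$, with positions replaced by ranks
  \State Build the tables of Lemma~\ref{lem:merge}
  \State Find every $\tau_j(p)$ by binary search, then discard the tables
\EndIf
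\State \Return counting structures for $\tau_1,\dots,\tau_k$
\end{algorithmic}
\end{algorithm}

\begin{lemma}
\label{lem:build}
Algorithm~\ref{alg:build} computes all thresholds of the input word in
$O(k^6n\log^4n)$ time.
\end{lemma}
\begin{proof}
By induction and~\eqref{eq:count}, the recursive calls supply the queries
required by Lemma~\ref{lem:merge}.
Two arrays translate boundaries of $w$ into boundaries of $A$ and $B$.
We have $\tau_j(p)\leq l$ exactly when $G_j(w[l,p+1))>G_j(w[l,p))$.
Thus the $km$ binary searches are correct and take $O(k^4m\log^3n)$ time.
A call costs $O(k^6m\log^3n)$ apart from its recursive calls, and the recursion
has $O(\log n)$ levels.
\end{proof}

\paragraph{Queries.}
Keep only the $k$ counting structures of the whole input.
They occupy $O(kn)$ words, and~\eqref{eq:count} gives $G_1,\dots,G_k$ of an
interval in $O(k\log n)$ time.
Theorem~\ref{thm:range} follows.

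\section{Insertions and deletions}
\label{sec:updates}

In this section, $\Ot$ hides factors polylogarithmic in $n$.
Input letters are regarded as larger than the letters of low words.
We follow a change through the successive row words, much as one follows a
second class particle under RSK~\cite{RS15}.

\subsection{Column moves}

Changing one letter of a low word need not have a monotone effect.
We therefore decompose it into monotone changes.
A \emph{column move} adds to a low word the elements $(p,-k),\dots,(p,b_0)$, none
of which was present, for some position $p$ and letter $b_0\leq-1$.
To place $b$ at an empty position, add the column ending at $b$ and remove the
column ending at $b-1$, which is empty if $b=-k$.
Reversing these steps empties the position.
Any change at one position of a simple low word thus consists of at most four
column moves and inverse column moves.

\begin{lemma}
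\label{lem:column}
If $u^+$ arises from $u$ by a column move, then $u\preceq_x u^+$ for every $x$.
\end{lemma}
\begin{proof}
If $p<x$, the new elements are irrelevant and Lemma~\ref{lem:exchange} applies.
Suppose that $p\geq x$, and let $c$ be the number of new elements.
Use the paths of Lemma~\ref{lem:exchange}, indexed as
$x=\gamma_{-k-1}\leq\dots\leq\gamma_{-1}$.
For a family $\Gamma$, let $\mu(\Gamma)$ count the paths with $\gamma_{b_0}>p$.
Each of them covers exactly one new element, and the other paths cover none.

We claim that $\Gamma$ can be modified to cover $\min(c,\mu(\Gamma))$ new
elements, without changing its endpoints or uncovering any pair.
Suppose that two paths $\gamma$ and $\delta$ cover $(p,b)$, where $b\leq b_0$.
If $b<b_0$, name them so that $\gamma_b\leq\delta_b$ and reset $\gamma_b$ to $p$.
Then $\gamma$ covers $(p,b+1)$, and $\delta$ covers everything that $\gamma$
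lost.
If $b>-k$, we can instead name them so that $\gamma_{b-1}\geq\delta_{b-1}$ and
reset $\gamma_{b-1}$ to $p+1$.
Then $\gamma$ covers $(p,b-1)$, and again nothing is uncovered.
These steps carry a surplus path to the nearest uncovered new element.
Repeating them proves the claim.

Take sorted optimal families $\Gamma$ for $G(u^+;x,Y)$ and $\Gamma'$ for
$G(u;x,Y')$.
By the proof of Lemma~\ref{lem:exchange}, $\Gamma\wedge\Gamma'$ and
$\Gamma\vee\Gamma'$ cover in total at least as many elements of $u$ as $\Gamma$
and $\Gamma'$ do.
The family $\Gamma$ covers at most $\min(c,\mu(\Gamma))$ new elements, and
$\mu(\Gamma\vee\Gamma')\geq\mu(\Gamma)$.
Applying the claim to $\Gamma\vee\Gamma'$ proves~\eqref{eq:order}.
\end{proof}

Let $B$ be a simple word of input letters, and let $u$ be a low word whose
positions avoid those of $B$.
Assume that all positions are nonnegative, and put
$\Phi_j^u(r)=G_j((u\cup B)_{<r})$.

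\begin{lemma}
\label{lem:output}
For a column move from $u$ to $u^+$, each function $\Phi_j^{u^+}-\Phi_j^u$ is
nondecreasing with values in $[0,k]$.
Consequently, changing one position of a simple $u$ changes $\rho_k(u\cup B)$ in
at most $4k^2$ positions.
\end{lemma}
\begin{proof}
Let $r\leq r'$.
In~\eqref{eq:split}, choose $Y$ attaining $\Phi_j^{u^+}(r)$ and $Y'$ attaining
$\Phi_j^u(r')$.
Add~\eqref{eq:order}, for $u\preceq_0u^+$, to Lemma~\ref{lem:exchange} for $B$
with endpoints $(Y,r)$ and $(Y',r')$.
This gives
\[
\Phi_j^{u^+}(r)+\Phi_j^u(r')\leq\Phi_j^u(r)+\Phi_j^{u^+}(r').
\]
The range is $[0,k]$ because the move adds at most $k$ elements.

By~\eqref{eq:depth}, the letter of $\rho_k(u\cup B)$ at $p$ is determined by the
increments $\Phi_j^u(p+1)-\Phi_j^u(p)$ for $j\leq k$.
Each of the at most four moves alters at most $k$ increments for each $j$.
\end{proof}

\subsection{Passing a change through one strip}

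Only the order of the positions matters.
We keep the positions in a balanced tree that supports comparison and selection
by rank in $O(\log n)$ time, and refer to them by pointers.
Inserting an empty position then changes no stored summary.

A \emph{word tree} stores a low word in a persistent balanced search tree on its
positions, with the summary of each subtree.
By Lemma~\ref{lem:concat}, it returns the summary of an interval, or replaces one
letter, in $\Ot(k^3)$ time.
Summaries determine letter counts.
The tree can therefore also find the next position with a given letter in
$\Ot(k^3)$ time.

\begin{lemma}
\label{lem:strip}
Let $|B|=m$, and let a simple low word $u$, on positions avoiding those of $B$,
be given by a word tree.
In $\Ot(k^6(m+1))$ time one can build a structure with the following operations.
\begin{enumerate}
\item[(a)] Return the letter of $\rho_k(u\cup B)$ at a given position, in
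$\Ot(k^3)$ time.
\item[(b)] Change $u$ at one position outside $B$, and return $O(k^2)$ positions
that include all changes of $\rho_k(u\cup B)$, in $\Ot(k^6)$ time.
\end{enumerate}
\end{lemma}
\begin{proof}
Apply Theorem~\ref{thm:range} to $B$, and find all letter changes of
$v_r=\rho_k^*(B_{<r})$ as in Lemma~\ref{lem:merge}.
(If $m<k$, the construction of Section~\ref{sec:construction} applies unchanged.)
The $m$ positions of $B$ and the $m+1$ gaps around them form $2m+1$ \emph{atoms}.
Take a balanced segment tree on the atoms.

For a node $I=[x,y)$, store $\sigma((u\cup v_r)[x,y))$ as a function of
$r\geq y$.
It depends only on the number of positions of $B$ before $r$, and we use that
number as the argument of its persistent tree.
At a gap, the word tree evaluates this function.
At a position of $B$, it is the summary of at most one known letter.
At an internal node, two lookups and Lemma~\ref{lem:concat} evaluate it.
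Each evaluation takes $\Ot(k^3)$ time.
The function can change only where $v_r[x,y)$ changes, so
$\Ot(k(m+1))$ evaluations build all the trees.

For (a), note that $\Phi_j^u(r)=G_j((u\cup v_r)_{<r})$ for $j\leq k$,
by~\eqref{eq:split} and the reflection of Lemma~\ref{lem:replace}.
The positions before $r$ consist of $O(\log n)$ nodes and an initial part of one
gap.
Concatenating their summaries gives $\Phi_1^u(r),\dots,\Phi_k^u(r)$ in $\Ot(k^3)$
time.
This also holds when $u$ is not simple.
Two such evaluations determine the requested letter.

For (b), perform the at most four moves one at a time.
Update the word tree, and then the $O(\log n)$ nodes that contain the position,
from the leaf upward.
By Lemmas~\ref{lem:column} and~\ref{lem:summary}, a column move adds to each
coordinate a nondecreasing function with values in $[0,k]$.
An inverse move subtracts such a function.
There are at most $4k^3$ steps, so $\Advance$ updates a node in $\Ot(k^6)$ time.

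Persistence keeps the structure from before the move available.
By Lemma~\ref{lem:output}, the change of $(\Phi_1,\dots,\Phi_k)$ is monotone and
has at most $k^2$ steps.
The bisection of Algorithm~\ref{alg:advance}, run over the ranks of all
positions, finds them in $\Ot(k^5)$ time.
Return the positions of the steps of all the moves.
\end{proof}

\subsection{The update algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:dynamic}]
Order the letters by $(a_i,-i)$; updates preserve the relative order of the
other elements.
Put $m=\lceil\sqrt n\,\rceil$, and work in phases of $m$ updates.
At the start of a phase, divide the elements by letter into strips
$B_1<\dots<B_t$ of size at most $m$, where $1\leq t\leq m$.
The boundaries between strips stay fixed during the phase, so each strip has at
most $2m$ elements.
Deleted positions remain as empty positions until the phase ends.

Put $u^s=\rho_k(B_1\cup\dots\cup B_s)$, with $u^0$ empty.
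If the letters of $A$ are smaller than those of $B$, then~\eqref{eq:split},
Lemma~\ref{lem:replace} and~\eqref{eq:depth} give
\begin{equation}
\label{eq:compose}
\rho_k(A\cup B)=\rho_k(\rho_k(A)\cup B).
\end{equation}
In particular, $u^s=\rho_k(u^{s-1}\cup B_s)$.
For each $s$, we maintain Lemma~\ref{lem:strip} for $u^{s-1}$ and $B_s$.
We also keep a word tree for $u^t$.
The answer $G_j$ is the number of letters of $u^t$ that are at least $-j$.

The word $u^s$ arises from $u^{s-1}$ by inserting $\pi(B_s)$ into the first $k$
rows of a tableau.
One row insertion uses at most $k$ searches and changes at most $k+1$ positions.
Persistence therefore produces the word tree of $u^s$ from that of $u^{s-1}$ in
$\Ot(k^4m)$ time, however long these words are.
Starting a phase takes $\Ot(k^6n)$ time, which is $\Ot(k^6\sqrt n)$ per update.

Consider an update of an element $e$ in strip $s_0$.
The words $u^s$ with $s<s_0$ do not change.
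We claim that every other $u^s$ changes in $O(k^3)$ positions.
Let $A$ and $B$ be the elements of the first $s$ strips with letters below and
above that of $e$.
The words $\rho_k(A)$ and $\rho_k(A\cup\{e\})$ differ by one row insertion, hence
in at most $k+1$ positions.
By~\eqref{eq:compose} and Lemma~\ref{lem:output}, the two versions of $u^s$
differ in at most $4k^2(k+1)$ positions.

To process the update, insert the old and the new $\pi(B_{s_0})$ into separate
copies of $u^{s_0-1}$.
Comparing the results at the $O(km)$ affected positions gives the changes of
$u^{s_0}$.
Rebuild the structure of strip $s_0$ in $\Ot(k^6m)$ time.

Then process $s=s_0+1,\dots,t$ in order.
Apply the $O(k^3)$ changes of $u^{s-1}$ to strip $s$ by
Lemma~\ref{lem:strip}(b).
This returns $O(k^5)$ candidate positions.
Compute their new letters by Lemma~\ref{lem:strip}(a), and keep those that differ
from the stored $u^s$.
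These are exactly the changes of $u^s$, so only $O(k^3)$ of them are passed on.
Finally, apply the changes of $u^t$ to its word tree.
Each strip takes $\Ot(k^9)$ time, and there are $O(\sqrt n)$ strips.
\end{proof}

\section*{AI Assistance Disclosure}
The results and text of this paper were produced by an AI system, Claude
(Anthropic).
The proofs have not been refereed, and the algorithms have not been implemented.

\end{document}
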